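\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bfl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Hilbert series and dual reflection groups]
{Hilbert series and the structure of\\ dual reflection group coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by counting dimensions, of the structure
theorem of Kirkman, Kuzmanovich and Zhang for dual reflection groups.
We then recover their results on Nakayama automorphisms and rigidity.
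\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

By the Shephard-Todd-Chevalley Theorem, complex reflection groups are
the finite linear groups whose rings of invariants are polynomial
rings. In noncommutative invariant theory, Artin-Schelter (AS) regular
algebras \cite{AS} take the place of polynomial rings, and semisimple
Hopf algebras take the place of finite groups. Kirkman, Kuzmanovich
and Zhang \cite{KKZ3} developed the case of a dual group algebra. Many
examples have since been found \cite{GKMV, BR, Cr}.

We work over a field $\Bbbk$ of characteristic zero. Fix a finite
group $G$ with identity $e$, and let $H=\Bbbk^G$ be the dual of
$\Bbbk G$, with basis $\{p_g\}$ dual to $G$. A homogeneous action of
$H$ on a connected graded algebra $A$ amounts to a grading
$A=\bigoplus_{g\in G}A_g$ compatible with the $\mathbb N$-grading. The
action is inner faithful when $\{g\mid A_g\neq 0\}$ generates $G$.

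\emph{Throughout, $A$ is a noetherian AS regular domain generated in
degree $1$, on which $H$ acts homogeneously and inner faithfully, and
$B=A^H=A_e$.}

\begin{definition}[{\cite[Definition 0.1]{KKZ3}}]
\label{def0.1}
When $B$ is AS regular, $G$ is said to coact on $A$ as a
\emph{dual reflection group}.
\end{definition}

\begin{definition}[{\cite[Definition 0.2]{KKZ3}}]
\label{def0.2}
The \emph{mass element} $m\in G$ is the inverse of the homological
codeterminant of the coaction (see Section \ref{sec1}).
\end{definition}

Put $\Re=\{g\neq e\mid A_g\cap A_1\neq 0\}$. The \emph{length} $l(g)$
is the least number of factors needed to write $g$ as a product of
elements of $\Re$, with $l(e)=0$. The Hilbert series of a graded space
$M$ is written $H_M(t)$. Our aim is a simpler proof of the following
structure theorem.

\begin{theorem}[{\cite[Theorem 0.3]{KKZ3}}]
\label{thm0.3}
Suppose that $G$ coacts on $A$ as a dual reflection group.
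\begin{enumerate}
\item[(1)] For each $g\in G$ there is a homogeneous element $f_g$ with
$A_g=f_gB=Bf_g$, and one can take $f_e=1$.
\item[(2)] $\Re$ generates $G$, and
$A_1=(A_1\cap B)\oplus\bigoplus_{g\in\Re}\Bbbk f_g$.
\item[(3)] $\deg f_g=l(g)$ for every $g\in G$.
\item[(4)] $l(g)<l(m)$ for every $g\neq m$.
\item[(5)] The quotient $\fp(t)=H_A(t)/H_B(t)$ is a product of
cyclotomic polynomials. It has degree $l(m)$, and $\fp(1)=|G|$.
\end{enumerate}
\end{theorem}

The proof in \cite{KKZ3} has three stages. Freeness of $A$ over $B$ is
imported from the homological argument of \cite[Lemma 1.10]{KKZ1}. The
covariant ring is then shown to be Frobenius, once by rigid dualizing
complexes and once by an induction in the Hasse algebra of $G$.
Finally, the longest element is identified with $m$ by a change of
rings for $\Ext$. The later treatment of reflection Hopf algebras by
Kirkman and Zhang \cite{KZ} starts from the same freeness lemma.

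We replace these stages by one comparison of degrees. The quotient
$\fp_g(t)=H_{A_g}(t)/H_B(t)$ is a polynomial, and its lowest exponent
is $l(g)$. Euler characteristics with values in the group ring show
that its highest exponent is $l(m)-l(g^{-1}m)$. By the triangle
inequality this is at most $l(g)$, so $\fp_g(t)$ is a monomial.
Freeness and the maximality of $m$ are both consequences. The only
homological algebra involved is the use of finite free resolutions.

The symmetry behind this argument is a group ring form of Stanley's
functional equation for Gorenstein algebras \cite{St}; see \cite{JZ}
for the noncommutative version. We have not seen it combined with the
triangle inequality to prove freeness.

The companion results of \cite{KKZ3} follow quickly. Let
$C=A/(B_{\geq1})$ be the \emph{covariant ring}, and let $\bar a$ be the
image in $C$ of $a\in A$. The Nakayama automorphism of an algebra $R$
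is denoted by $\mu_R$. In the next three theorems $G$ coacts on $A$ as
a dual reflection group.

\begin{theorem}[{\cite[Theorem 0.4]{KKZ3}}]
\label{thm0.4}
The covariant ring has these properties.
\begin{enumerate}
\item[(1)] $C$ is a Frobenius algebra and $\dim C=|G|$.
\item[(2)] $H_C(t)=\fp(t)$, and this polynomial is monic with positive
coefficients.
\item[(3)] The $\bar f_g$ form a basis of $C$, and
$\mu_C(\bar f_g)=\beta(g)\bar f_{mgm^{-1}}$ with
$\beta(g)\in\Bbbk^\times$.
\item[(4)] $\beta(m)=1$. Also $\beta(gh)=\beta(g)\beta(h)$ whenever $g$
and $h$ commute with $m$ and $l(gh)=l(g)+l(h)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.5]{KKZ3}}]
\label{thm0.5}
The element $f_m$ controls $\mu_C$ as follows.
\begin{enumerate}
\item[(1)] $f_m$ is normal in $A$.
\item[(2)] The automorphism $\phi_m$ of $A$ given by
$f_ma=\phi_m(a)f_m$ satisfies $\phi_m(f_g)=\beta(g)f_{mgm^{-1}}$ and
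induces $\mu_C$.
\item[(3)] $\mu_C$ commutes with every $\mathbb N$-graded automorphism
of $C$.
\item[(4)] $\phi_m(B)=B$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.6]{KKZ3}}]
\label{thm0.6}
Write $\eta_m$ for the inverse of $\phi_m$.
\begin{enumerate}
\item[(1)] $\mu_A(B)=B$ and $\mu_B=(\eta_m\circ\mu_A)|_B$.
\item[(2)] $\mu_B$, $\mu_A|_B$ and $\eta_m|_B$ commute pairwise.
\item[(3)] The homological determinant of the $H$-action is the
projection onto $\Bbbk p_{m^{-1}}$, that is, evaluation at $m^{-1}$.
\item[(4)] $\mu_{A\#H}=\mu_A\#\tau_m$, where $\tau_m(p_g)=p_{mg}$.
\end{enumerate}
\end{theorem}

We also include the application to rigidity, with a proof that does
not use the results on quasi-reflections in \cite{KKZ1}.

\begin{theorem}[{\cite[Theorem 0.9]{KKZ3}}]
\label{thm0.7}
Suppose that $\Bbbk$ is algebraically closed and that $A$ is
\begin{enumerate}
\item[(1)] the homogenized enveloping algebra of a finite dimensional
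semisimple Lie algebra $\fg\neq0$, or
\item[(2)] the Rees ring of a Weyl algebra for its standard
filtration, or
\item[(3)] a non-PI Sklyanin algebra of global dimension at least $3$.
\end{enumerate}
If $G\neq\{e\}$, then the algebras $A^H$ and $A$ are not isomorphic.
\end{theorem}

Section \ref{sec1} sets up Hilbert series over the group ring, and
Section \ref{sec2} completes the proof of Theorem \ref{thm0.3}. The
remaining sections draw the consequences: Theorems
\ref{thm0.4}--\ref{thm0.6} in Section \ref{sec3}, and Theorem
\ref{thm0.7} in Section \ref{sec4}. No result of \cite{KKZ3} is used.

\section{Preliminaries}
\label{sec1}

\begin{definition}
\label{def1.1}
A connected graded algebra $R$ is \emph{AS regular} of dimension $d$ if
it has global dimension $d<\infty$ and finite Gelfand-Kirillov
dimension, and if, on either side, $\Ext^i_R(\Bbbk,R)$ is zero for
$i\neq d$ and one-dimensional for $i=d$.
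\end{definition}

Let $d$ be the dimension of $A$. By \emph{bigraded} we mean
$\ZZ\times G$-graded. A map $M\to N$ of bigraded left $A$-modules has
$G$-degree $h$ if it carries $M_g$ into $N_{gh}$ for all $g$. In this
way the line $\Ext^d_A(\Bbbk,A)$ is bigraded. The homological
determinant of a Hopf action can be read off from this line: if $H$
acts on it by the character $\chi$, then $\hdet=\chi\circ S$, where
$S$ is the antipode \cite[Proposition 5.3(d)]{KKZ2}. The homological
codeterminant is the element $D\in G$ such that $\hdet$ is evaluation
at $D$ \cite[Section 6]{KKZ2}. So Definition \ref{def0.2} says that
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\Ext^d_A(\Bbbk,A)\ \text{ has bidegree }\ (-\bfl,m)
\end{equation}
for some integer $\bfl$. For example, if $A=\Bbbk[x]$ and $x\in A_g$,
then $D=g$ and $m=g^{-1}$.

Let $\Lambda$ be the group algebra of $G$ over the field $\QQ((t))$.
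For a bigraded space $M$ that is locally finite and bounded below, put
$$[M]=\sum_{g\in G}H_{M_g}(t)\,g\in\Lambda.$$
This is additive on exact sequences, and $[M\otimes N]=[M][N]$. On the
subring $\ZZ[t^{\pm1}]G$, the rule $(t^ng)^*=t^{-n}g^{-1}$ defines an
additive involution that reverses products. If $V$ is finite
dimensional, then $[V^*]=[V]^*$.

\begin{lemma}
\label{lem1.2}
There is an element $q\in\ZZ[t]G$ such that
$$[A]\,q=1\qquad\text{and}\qquad q^*\,[A]=(-1)^dt^{-\bfl}m.$$
\end{lemma}

\begin{proof}
Build the minimal free resolution of the left $A$-module $\Bbbk$ from
bihomogeneous generators. Its terms are $A\otimes V_i$ for
$0\leq i\leq d$, where the $V_i$ are finite dimensional bigraded
spaces. Put $q=\sum_i(-1)^i[V_i]$. The Euler characteristic of the
resolution gives the first equation. Applying $\Hom_A(-,A)$ gives a
bigraded complex with terms $V_i^*\otimes A$, whose only cohomology is
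the line \eqref{E1.1.1}. Its Euler characteristic gives the second
equation.
\end{proof}

The facts in the next lemma are standard.

\begin{lemma}
\label{lem1.3}
Let $g\in G$.
\begin{enumerate}
\item[(1)] $\Re$ generates $G$ as a monoid, and $l(g)$ is the lowest
degree in which $A_g$ is nonzero.
\item[(2)] If $B$ has finite global dimension, then
$\fp_g(t):=H_{A_g}(t)/H_B(t)$ lies in $\ZZ[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $A$ is a domain generated in degree $1$, we have
$A_g\cap A_n\neq0$ exactly when $g$ is a product of $n$ $G$-degrees
occurring in $A_1$. By inner faithfulness $\Re$ generates $G$ as a
group, and hence as a monoid because $G$ is finite. A shortest product
has no factor $e$, so the least such $n$ is $l(g)$.

(2) Every left $B$-submodule $M\subseteq A_g$ satisfies
$AM\cap A_g=M$. Hence $A_g$ is a noetherian left $B$-module, and the
case $g=e$ shows that $B$ is left noetherian. So $A_g$ has a finite
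resolution by finitely generated graded free $B$-modules, generated in
nonnegative degrees. Take its Euler characteristic.
\end{proof}

\section{Dual reflection groups}
\label{sec2}

In this section we assume only that $B$ has finite global dimension.
Thus each $\fp_g(t)$ is a polynomial, and $\fp_e(t)=1$.

\begin{lemma}
\label{lem2.1}
For every $g\in G$ we have
$\fp_g(t^{-1})=H_{A_{g^{-1}m}}(t)/H_{A_m}(t)$ in $\QQ((t))$.
\end{lemma}

\begin{proof}
Put $P=\sum_g\fp_g(t)\,g=H_B(t)^{-1}[A]$, an element of $\ZZ[t]G$. By
Lemma \ref{lem1.2}, $r:=Pq$ equals the scalar $H_B(t)^{-1}$, so
$r\in\ZZ[t]$. Let $c$ be the scalar $(-1)^dt^{\bfl}r^*$. Applying $*$
to $Pq=r$ and using Lemma \ref{lem1.2} again, we get
$$q^*P^*=r^*=q^*\cdot c\,[A]\,m^{-1}.$$
By the same lemma $q^*$ has a right inverse in the finite dimensional
algebra $\Lambda$, so it is a unit. Therefore $P^*=c\,[A]\,m^{-1}$.
Comparing coefficients of $g^{-1}$ gives
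$\fp_g(t^{-1})=c\,H_{A_{g^{-1}m}}(t)$, and the case $g=e$ gives
$c=1/H_{A_m}(t)$.
\end{proof}

Using Lemma \ref{lem1.3}(1), choose a nonzero $f_g\in A_g$ of degree
$l(g)$ for each $g$, with $f_e=1$.

\begin{proposition}
\label{pro2.2}
For every $g\in G$,
$$l(g)+l(g^{-1}m)=l(m)\qquad\text{and}\qquad \fp_g(t)=t^{l(g)}.$$
\end{proposition}

\begin{proof}
Let $n_g\geq1$ be the dimension of the lowest nonzero component of
$A_g$, and put $h=g^{-1}m$. By its definition and by Lemma
\ref{lem2.1}, the polynomial $\fp_g(t)$ has
$$\text{lowest term }\ n_g\,t^{l(g)}
\qquad\text{and highest term }\ \frac{n_h}{n_m}\,t^{l(m)-l(h)}.$$
But $m=gh$, so $l(m)-l(h)\leq l(g)$. The two terms must therefore
coincide. Thus $l(m)=l(g)+l(h)$, $\fp_g(t)=n_gt^{l(g)}$ and
$n_g=n_h/n_m$. Left multiplication by $f_g$ now embeds the lowest
component of $A_h$ in that of $A_m$. Hence $n_h\leq n_m$, and $n_g=1$.
\end{proof}

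\begin{proof}[Proof of Theorem \ref{thm0.3}]
(1,3) Since $A$ is a domain, the subspaces $f_gB$ and $Bf_g$ of $A_g$
have Hilbert series $t^{l(g)}H_B(t)$. By Proposition \ref{pro2.2}, so
does $A_g$. Hence the three spaces are equal.

(2) The set $\Re$ generates $G$ by Lemma \ref{lem1.3}(1). For
$g\in\Re$, part (1) gives $A_g\cap A_1=\Bbbk f_g$.

(4) If $g\neq m$, then $l(m)-l(g)=l(g^{-1}m)>0$.

(5) We have $\fp(t)=\sum_g\fp_g(t)=\sum_gt^{l(g)}$. So $\fp(1)=|G|$ and
$\fp(0)=1$, and by (4) $\fp(t)$ is monic of degree $l(m)$. Sending all
group elements to $1$ in $[A]q=1$ gives $\fp(t)H_B(t)\bar q(t)=1$ for
a polynomial $\bar q(t)$. As $A$ has polynomial growth, $H_B(t)$
converges for $|t|<1$, so $\fp(t)$ has no complex root there. The
product of its roots is $\pm1$, so they all have modulus $1$. By
Kronecker's theorem, a monic integer polynomial with this property is
a product of cyclotomic polynomials.
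\end{proof}

\section{Nakayama automorphisms}
\label{sec3}

Write $x\doteq y$ when $x\in\Bbbk^\times y$. The lowest component of
$A_{gh}$ is $\Bbbk f_{gh}$, so
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
f_gf_h\doteq f_{gh}\quad\text{whenever}\quad l(gh)=l(g)+l(h).
\end{equation}
By Proposition \ref{pro2.2}, this applies to every pair with $gh=m$.

\subsection{Nakayama automorphism of the covariant ring}
\label{sec3.1}

We follow the conventions of \cite{KKZ3}. A finite dimensional
connected graded algebra $R$ is Frobenius if it has a homogeneous
functional $\lambda$ for which $(a,b)\mapsto\lambda(ab)$ is
nondegenerate. Then $\mu_R$ is defined by
$\lambda(ab)=\lambda(\mu_R(b)a)$. The normality calculation below is
that of \cite[Proposition 4.5]{KKZ3}; it is also the usual one for a
Garside element. As in Section \ref{sec2}, only the finite global
dimension of $B$ is needed here.

\begin{proof}[Proof of Theorems \ref{thm0.4} and \ref{thm0.5}]
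Two applications of \eqref{E3.0.1} give
$$f_mf_g\doteq f_{mgm^{-1}}f_{mg^{-1}}f_g\doteq f_{mgm^{-1}}f_m.$$
Since $f_mB=Bf_m$, it follows that $f_mA_g=A_{mgm^{-1}}f_m$. Hence
$f_m$ is normal, $\phi_m(B)=B$, and $\phi_m(f_g)=\beta(g)f_{mgm^{-1}}$
for some $\beta(g)\in\Bbbk^\times$. Since $\phi_m(f_m)=f_m$, we have
$\beta(m)=1$. Applying $\phi_m$ to \eqref{E3.0.1} gives the rest of
Theorem \ref{thm0.4}(4).

Both $f_gB_{\geq1}$ and $B_{\geq1}f_g$ are the part of $A_g$ in degrees
greater than $l(g)$. Thus $AB_{\geq1}=B_{\geq1}A$ is the ideal
$(B_{\geq1})$, the $\bar f_g$ form a basis of $C$, and
$H_C(t)=\fp(t)$. This polynomial is monic. Its coefficients are
positive because the initial segments of a shortest expression for $m$
have every length from $0$ to $l(m)$.

Let $\lambda\colon C\to\Bbbk$ take the coefficient of $\bar f_m$. Then
$\lambda(\bar f_g\bar f_h)\neq0$ exactly when $gh=m$, so $C$ is
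Frobenius. If $gh=m$, write $f_gf_h=\alpha f_m$ with
$\alpha\in\Bbbk^\times$. Then
$$\phi_m(f_h)f_gf_h=\alpha\,\phi_m(f_h)f_m=\alpha f_mf_h,$$
and cancelling $f_h$ gives $\phi_m(f_h)f_g=f_gf_h$. If $gh\neq m$,
then neither $f_gf_h$ nor $\phi_m(f_h)f_g$ has $G$-degree $m$. In both
cases $\lambda$ takes the same value on the images of these two
products. So $\phi_m$ induces $\mu_C$.

Finally, a graded automorphism $\sigma$ of $C$ rescales the top
component $\Bbbk\bar f_m$, so $\lambda\circ\sigma\doteq\lambda$. Hence
$\lambda(\sigma(a)\sigma(b))=\lambda(\sigma\mu_C(b)\,\sigma(a))$ for
all $a,b\in C$, which says that $\mu_C\sigma=\sigma\mu_C$.
\end{proof}

\subsection{Nakayama automorphism of the fixed subring}
\label{sec3.2}

Write $\Ext_{R,R'}$ for the direct sum of all $\Ext$ groups of
$(R,R')$-bimodules. An AS regular algebra $R$ is skew Calabi-Yau
\cite[Lemma 1.2]{RRZ}. That is, $R$ has a finite resolution by finitely
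generated graded projective bimodules, and
$U_R:=\Ext_{R,R}(R,R\otimes R)$ is a free left $R$-module on one
homogeneous element $u_R$, with
$$u_R\,x=\mu_R(x)\,u_R\qquad(x\in R)$$
for a graded automorphism $\mu_R$. This defines $\mu_R$. Computing with
the resolution gives, for a free left module $M$ and a free right
module $N$, a natural isomorphism
\begin{equation}
\label{E3.0.2}\tag{E3.0.2}
\Ext_{R,R}(R,M\otimes N)\cong N\otimes_RU_R\otimes_RM.
\end{equation}

As is known \cite{RRZ}, $\mu_R$ commutes with every graded automorphism
$\sigma$ of $R$. Indeed, $\sigma$ induces a graded bijection of $U_R$
that is $\sigma$-semilinear on both sides. It rescales $u_R$, so
$u_R\,\sigma(x)=\sigma\mu_R(x)\,u_R$.

The next proof views $A$ as a twisted Frobenius extension of $B$;
compare \cite[(E3.4.1)]{KKZ3} and \cite{Zh}. Here that structure is
read off from \eqref{E3.0.1}.

\begin{proof}[Proof of Theorem \ref{thm0.6}(1,2)]
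Let $W=\Hom_B({}_BA,{}_BB)$, an $(A,B)$-bimodule under
$(awb)(x)=w(xa)b$. It has the right $B$-basis $\{f_g^\vee\}$ dual to
$\{f_g\}$. Put $\theta=f_m^\vee$. Evaluating on the $f_g$ shows that
$$f_h\theta\doteq f^\vee_{mh^{-1}}\qquad\text{and}\qquad
b\,\theta=\theta\,\phi_m(b)\qquad(h\in G,\ b\in B).$$
Hence $W$ is a free left $A$-module on $\theta$. There are graded
isomorphisms
\begin{align*}
U_A\otimes_AW&\cong\Ext_{A,A}(A,W\otimes A)
\cong\Ext_{B,A}(A,B\otimes A)\\
&\cong\Ext_{B,B}(B,B\otimes A)\cong A\otimes_BU_B.
\end{align*}
The first and last are \eqref{E3.0.2}. The middle two are the
adjunctions for $W\otimes A=\Hom_B(A,B\otimes A)$ and for
$A=B\otimes_BA$. They pass to $\Ext$ because $A$ is free over $B$. By
naturality, all four commute with the right action of $B$ on the first
tensor factor of the coefficients, and with the left action of $A$ on
the second. So they are isomorphisms of $(A,B)$-bimodules.

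The two ends are free left $A$-modules on $u_A\otimes\theta$ and
$1\otimes u_B$, so these generators correspond up to a scalar. For
$b\in B$ we have
$$(u_A\otimes\theta)\,b=\mu_A\eta_m(b)\,(u_A\otimes\theta),
\qquad(1\otimes u_B)\,b=\mu_B(b)\,(1\otimes u_B).$$
Thus $\mu_B=(\mu_A\circ\eta_m)|_B$, and in particular $\mu_A(B)=B$.
Since $\mu_B$ commutes with $\eta_m|_B$, both commute with
$\mu_A|_B=\mu_B\circ(\eta_m|_B)^{-1}$. This proves (2), and with it (1).
\end{proof}

\subsection{Nakayama automorphism of the smash product}
\label{sec3.3}

This step is the same as in \cite{KKZ3}. It uses the following general
formula \cite[Theorem 0.2]{RRZ}. If a finite dimensional Hopf algebra
$H$ acts homogeneously on a noetherian AS regular algebra $A$, then
$$\mu_{A\#H}=\mu_A\#(\mu_H\circ\Xi),\qquad\text{where}\quad
\Xi(x)=\sum\hdet(x_1)\,x_2.$$

\begin{proof}[Proof of Theorem \ref{thm0.6}(3,4)]
The character $\hdet$ is evaluation at $D=m^{-1}$, which is (3). Since
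$H$ is commutative and semisimple, $\mu_H$ is the identity. Also
$\Xi(p_g)=\sum_h\hdet(p_h)\,p_{h^{-1}g}=p_{mg}$. This gives (4).
\end{proof}

\section{Rigidity}
\label{sec4}

As in \cite{KKZ3}, the obstruction comes from factoring the normal
element $f_m$ into elements of degree $1$. The arguments for the Weyl
algebra in Lemma \ref{lem4.1} and for Sklyanin algebras are taken from
\cite[Lemmas 5.4 and 5.5]{KKZ3}.

In case (1) of Theorem \ref{thm0.7}, $A$ is generated by
$\fg\oplus\Bbbk z$, with $z$ central and $xx'-x'x=[x,x']z$ for
$x,x'\in\fg$. In case (2), $A$ is generated by $E\oplus\Bbbk z$ for a
nonzero symplectic space $(E,\omega)$, with $z$ central and
$xx'-x'x=\omega(x,x')z^2$ for $x,x'\in E$.

\begin{lemma}
\label{lem4.1}
In cases {\rm(1)} and {\rm(2)}, if a product of nonzero elements of
$A_1$ is normal, then every factor lies in $\Bbbk z$.
\end{lemma}

\begin{proof}
Suppose not. Cancelling the factors in $\Bbbk z$ leaves a normal
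element $y$ that is a nonempty product of elements of
$A_1\setminus\Bbbk z$. In case (2), its image in the Weyl algebra
$A/(z-1)$ is normal and is not a scalar. This is impossible, since that
ring is simple and its units are scalars.

In case (1), let $\tilde y\neq0$ be the image of $y$ in the polynomial
ring $A/(z)=S(\fg)$. For $x\in\fg$, write $xy=yx'$ with $x'\in A_1$.
Then $x'\equiv x$ modulo $z$, so $xy-yx\in\Bbbk zy$. Dividing by $z$
and reducing, we find that the derivation $\ad x$ of $S(\fg)$ preserves
$\Bbbk\tilde y$. Write $\tilde y=v^nw$ with $0\neq v\in\fg$, $n\geq1$
and $v\nmid w$. Then $v^n$ divides $nv^{n-1}[x,v]w$, so
$[x,v]\in\Bbbk v$. Thus $\Bbbk v$ is an ideal of $\fg$, contrary to
semisimplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.7}]
Suppose that $B\cong A$. Then $B$ has finite global dimension, so
Sections \ref{sec2} and \ref{sec3.1} apply. For $s\in\Re$, Proposition
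\ref{pro2.2} gives a shortest expression for $m$ that begins with $s$.
By \eqref{E3.0.1}, the normal element $f_m$ is a product of elements of
$A_1$, the first being $f_s$.

In cases (1) and (2), Lemma \ref{lem4.1} gives $f_s\doteq z$. Hence
$\Re=\{s\}$, $z\in A_s$, and $A_1=V\oplus\Bbbk z$ with $V=A_1\cap B$.

(1) Since $\fg$ is not abelian, there are $v,v'\in V$ with
$vv'-v'v=wz+\alpha z^2$, where $0\neq w\in V$ and $\alpha\in\Bbbk$.
The left side lies in $A_e$, while the right side has the nonzero
component $wz$ in $A_s$. This is a contradiction.

(2) Here $z^2$ is a commutator of two elements of $V$, so $s^2=e$.
Hence $B$ is generated by $V$ and $z^2$, and so by $V$ alone. But $A$
cannot be generated by $\dim V$ elements, because its quotient
$A/A_{\geq2}$ needs $\dim V+1$. This contradicts $B\cong A$.

(3) We use the following known facts. A Sklyanin algebra of dimension
$n\geq3$ maps onto a twisted homogeneous coordinate ring $T$ of an
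elliptic curve, bijectively in degree $1$, and $T$ is a domain with
$\dim T_i=ni$ for $i\geq1$ \cite{ATV, SS, TV}. In the non-PI case the
twist is a translation of infinite order, and then every nonzero graded
ideal of $T$ has finite codimension \cite{ReRZ}. The image $y$ of $f_m$
in $T$ is normal, and it is nonzero because its factors are. So
$\dim(T/yT)_i=n\,l(m)>0$ for all $i>l(m)$, a contradiction.
\end{proof}

\begin{thebibliography}{GKMV}

\bibitem[AS]{AS}
M. Artin and W.F. Schelter, Graded algebras of global dimension 3,
Adv. Math. {\bf 66} (1987), 171--216.

\bibitem[ATV]{ATV}
M. Artin, J. Tate and M. Van den Bergh, Some algebras associated to
automorphisms of elliptic curves, The Grothendieck Festschrift, Vol. I,
Birkh\"auser, 1990, 33--85.

\bibitem[BR]{BR}
L. Buzaglo and D. Rogalski, Dual reflection groups for
three-dimensional Artin--Schelter regular algebras, arXiv:2609.31907.

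\bibitem[Cr]{Cr}
S. Crawford, Dual reflection groups from solutions to the Yang--Baxter
equation, arXiv:2610.26042.

\bibitem[GKMV]{GKMV}
P. Goetz, E. Kirkman, W.F. Moore and K.B. Vashaw, Some Artin-Schelter
regular algebras from dual reflection groups and their geometry,
arXiv:2410.08959.

\bibitem[JZ]{JZ}
P. J{\o}rgensen and J.J. Zhang, Gourmet's guide to Gorensteinness,
Adv. Math. {\bf 151} (2000), 313--345.

\bibitem[KKZ1]{KKZ1}
E. Kirkman, J. Kuzmanovich and J.J. Zhang, Rigidity of graded regular
algebras, Trans. Amer. Math. Soc. {\bf 360} (2008), 6331--6369.

\bibitem[KKZ2]{KKZ2}
E. Kirkman, J. Kuzmanovich and J.J. Zhang, Gorenstein subrings of
invariants under Hopf algebra actions, J. Algebra {\bf 322} (2009),
3640--3669.

\bibitem[KKZ3]{KKZ3}
E. Kirkman, J. Kuzmanovich and J.J. Zhang, Nakayama automorphism and
rigidity of dual reflection group coactions, arXiv:1605.01958.

\bibitem[KZ]{KZ}
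E. Kirkman and J.J. Zhang, The Jacobian, reflection arrangement and
discriminant for reflection Hopf algebras, arXiv:1902.00421.

\bibitem[ReRZ]{ReRZ}
Z. Reichstein, D. Rogalski and J.J. Zhang, Projectively simple rings,
Adv. Math. {\bf 203} (2006), 365--407.

\bibitem[RRZ]{RRZ}
M. Reyes, D. Rogalski and J.J. Zhang, Skew Calabi-Yau algebras and
homological identities, Adv. Math. {\bf 264} (2014), 308--354.

\bibitem[SS]{SS}
S.P. Smith and J.T. Stafford, Regularity of the four dimensional
Sklyanin algebra, Compositio Math. {\bf 83} (1992), 259--289.

\bibitem[St]{St}
R.P. Stanley, Hilbert functions of graded algebras, Adv. Math.
{\bf 28} (1978), 57--83.

\bibitem[TV]{TV}
J. Tate and M. Van den Bergh, Homological properties of Sklyanin
algebras, Invent. Math. {\bf 124} (1996), 619--647.

\bibitem[Zh]{Zh}
R. Zhu, A note on the discriminant of reflection Hopf algebras,
arXiv:2107.03598.

\end{thebibliography}

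\end{document}
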